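\documentclass[a4paper,11pt]{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{algorithmic}
\usepackage[margin=1in]{geometry}
\usepackage{cite}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\OPT}{\operatorname{OPT}}
\newcommand{\cost}{\operatorname{cost}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\IN}{\mathrm{in}}
\newcommand{\OUT}{\mathrm{out}}

\title{Constant-Factor Bi-Approximation for\\ Unsplittable Facility Location with Hard Capacities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

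\begin{abstract}
We study metric facility location with hard capacities and unsplittable demands (UFL-HC).
Every facility has an opening cost and a capacity and can be opened only once. Every client has a demand that one facility must serve in full.
Since feasibility is NP-hard to decide, an approximation algorithm has to exceed the capacities.

\smallskip

We show that for every fixed $\eps>0$, exceeding the capacities by a factor of $1+\eps$ suffices for a constant cost ratio in deterministic polynomial time.
This holds for uniform capacities, and for non-uniform capacities as long as no demand exceeds the smallest capacity.
For uniform capacities, earlier algorithms had cost ratio $O(\log n)$ with factor $1+\eps$ and needed factor $4/3$ for a constant ratio.
We also show that the constant must grow as $\Omega(\log(1/\eps))$ unless $\mathrm{P}=\mathrm{NP}$.
These results answer two questions of Behsaz, Salavatipour, and Svitkina.
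\end{abstract}

\section{Introduction}

Unsplittable facility location with hard capacities (UFL-HC), also known as single-source capacitated facility location, combines facility location with bin packing.
The input is a set $\cF$ of facilities and a set $\cC$ of clients in a common metric $c$.
Facility $i$ has an opening cost $f_i\ge 0$ and a capacity $u_i$, and client $j$ has a demand $d_j>0$.
We look for an assignment $\sigma\colon\cC\to\cF$ such that
\begin{enumerate}
\item the load $\sum_{j\colon\sigma(j)=i}d_j$ of every facility $i$ is at most $u_i$, and
\item subject to this, $\cost(\sigma):=\sum_{i\in\sigma(\cC)}f_i+\sum_{j\in\cC}d_j\, c(j,\sigma(j))$ is as small as possible.
\end{enumerate}

The first condition alone contains bin packing, so guarantees for this problem are necessarily bicriteria.
We call $\sigma$ an augmented $(\beta,\gamma)$-assignment if every facility $i$ has load at most $\beta u_i$ and $\cost(\sigma)$ is at most $\gamma$ times the optimum under the original capacities.\footnote{We list the capacity factor first, as in~\cite{KTL}. The order is reversed in~\cite{BSS}.}
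The question is how close to $1$ the factor $\beta$ can be while $\gamma$ stays constant.

\paragraph*{Background and Prior Work.}
Shmoys, Tardos, and Aardal~\cite{STA} gave the first guarantee, $(4,9)$, for uniform capacities.
When demands may be split, constant ratios are known for arbitrary capacities without any augmentation~\cite{ZCY,BGG}.
Combined with the rounding of Shmoys and Tardos~\cite{ST}, they give $(2,O(1))$ under the \emph{no-bottleneck assumption} $\max_j d_j\le\min_i u_i$.
Every feasible instance with uniform capacities satisfies this assumption.

\smallskip

Bateni and Hajiaghayi~\cite{BH} used tree embeddings to obtain $(1+\eps,O(\log n))$ on $n$ points. Their algorithm takes polynomial time for uniform capacities and quasi-polynomial time otherwise.
Behsaz, Salavatipour, and Svitkina~\cite{BSS} were the first to reach a constant ratio with $\beta<2$. For uniform capacities they obtained $(3/2,9)$ and $(4/3,29.315)$.
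They left open whether $(1+\eps,O(1))$ is achievable, or at least $(1+\eps,\gamma(\eps))$ for some function $\gamma$.
To our knowledge, $4/3$ has remained the smallest factor for which a constant ratio is known in general metrics.

\paragraph*{Further Related Work.}
For capacitated $k$-median with unit demands, a constant ratio with capacity factor $1+\eps$ is due to Demirci and Li~\cite{DL}; see also~\cite{DaiLi}.
Unit demands raise no packing question.
Kao, Tu, and Lee~\cite{KTL} gave a primal-dual bi-approximation for vertex cover with hard capacities.

\smallskip

Goemans and Williamson~\cite{GW} developed the moat-growing method for finding a cheap forest whose components all satisfy a given property.
Zhao and Xiao~\cite{ZX1} recently showed that, for properties closed under disjoint union, this task reduces to a single-root version at a constant loss.
They also adapted the reduction to facility location with cables, hard capacities, and split demands~\cite{ZX2}.
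For UFL-HC such a forest is only one ingredient, since routing all clients along it can cost far more than the forest itself.

\paragraph*{Our Result and Approach.}
We answer both questions of~\cite{BSS}. The weaker guarantee is achievable, even for non-uniform capacities.

\begin{theorem}\label{thm-main}
For every fixed $\eps\in(0,\frac12]$, a deterministic polynomial-time algorithm computes an augmented $(1+\eps,\gamma(\eps))$-assignment for UFL-HC under the no-bottleneck assumption, where $\gamma(\eps)=2^{O(\eps^{-2}\log^3(1/\eps))}$.
\end{theorem}

The stronger guarantee, a ratio independent of $\eps$, is not achievable unless $\mathrm{P}=\mathrm{NP}$.

\begin{theorem}\label{thm-hard}
There are constants $\gamma_0,\eps_0>0$ such that for every fixed $\eps\in(0,\eps_0]$ it is NP-hard to compute an augmented $(1+\eps,\gamma_0\log(1/\eps))$-assignment, even with uniform capacities and zero opening costs.
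\end{theorem}

The difficulty in Theorem~\ref{thm-main} lies with clients that are too large for the extra capacity.
After rounding they come in a constant number of types, but not one of them may be left over.

\smallskip

We handle them with a moat-growing process that resembles the scheme of Kao, Tu, and Lee~\cite{KTL}.
They run a primal-dual process on the augmented instance and keep assignment decisions pending until a \emph{self-contained} set appears, that is, a set able to serve its own demand.
Because augmentation does not change the feasible region of the dual, they can charge the result to the original optimum.
We borrow their terms \emph{pending} and \emph{self-contained}, with a packing test in place of their max-flow test.
Our process works because a pending set can always be completed by a constant number of sets that were settled earlier.

\smallskip

The process tells us where a packing exists, but not that clients can reach their facilities cheaply.
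For this we take, one at a time, the linear inequalities that describe fractional packability, and solve a splittable facility location instance for each.
These solutions are unrelated to one another.
Our main technical step is a duality argument showing that their total cost nevertheless bounds the cost of satisfying all the inequalities at once.

\smallskip

In \S\ref{sec-prelim} we define an auxiliary partition problem and the linear programs we use.
The primal-dual algorithm for that problem is in \S\ref{sec-schema}, along with a consequence for fair clustering.
Theorems~\ref{thm-main} and~\ref{thm-hard} are proved in \S\ref{sec-augmented} and \S\ref{sec-hard}, and \S\ref{sec-conclusion} lists what remains open.
Three proofs that follow standard lines are given in the appendix.

\section{Problem Statement and LP Relaxations}\label{sec-prelim}

All input numbers are rational, and distinct points of a metric may be at distance zero.
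For a flow $\varphi$ on ordered pairs of points we write $\varphi^{\IN}(x)=\sum_{x'}\varphi(x',x)$ and $\varphi^{\OUT}(x)=\sum_{x'}\varphi(x,x')$.
In a graph, $\delta(S)$ is the set of edges with exactly one end in $S$.

\subsection{Unsplittable Facility Location with Hard Capacities (UFL-HC)}

We denote an instance by $\Pi=(\cF,\cC,c,f,u,d)$ and its optimal cost by $\OPT(\Pi)$. Guarantees are required only for feasible instances.
The second sum in $\cost(\sigma)$ is the \emph{service cost}.
In the \emph{splittable} version, a client may divide its demand among open facilities and pays the distance for each unit.
We use two published results about this version.

\begin{proposition}[Zhang, Chen, and Ye~\cite{ZCY}]\label{prop-split}
The splittable version, with arbitrary capacities, demands, and opening costs, has a deterministic polynomial-time $6$-approximation.
\end{proposition}

\begin{proposition}[Shmoys and Tardos~\cite{ST}]\label{prop-gap}
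A splittable solution can be made unsplittable in polynomial time so that no new facility is opened, the service cost does not increase, and each load grows by at most the largest demand.
\end{proposition}

\subsection{Pattern Partition}

Fix integers $T\ge1$ and $s\ge2$ and a nonempty set $\cA\subseteq\Z_{\ge0}^T$ of \emph{patterns}, with $1\le\|a\|_1\le s$ for all $a\in\cA$.
Let $A$ be the matrix whose columns are the patterns, and define
\[
M=\{AN: N\in\Z_{\ge0}^{\cA}\},\qquad
K=\{AY: Y\in\R_{\ge0}^{\cA}\},\qquad
K^*=\{\pi\in\R^T: a\cdot\pi\ge0\ \ \forall a\in\cA\}.
\]

An instance $\Pi'$ of \emph{pattern partition} has a metric $(V,c)$ of \emph{sites} and a set $D$ of \emph{depots}.
Depot $i$ is located at a site $p(i)$ and has an opening cost $f_i\ge0$.
There is also an explicit list of \emph{items}. Each item has one of $T$ types and is held by a site or a depot, whose location it shares.
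For $S\subseteq V\cup D$, the vector $\nu(S)\in\Z_{\ge0}^T$ counts the items of each type held by $S$.
We call $S$ \emph{self-contained} if $\nu(S)\in M$.
A disjoint union of self-contained sets is self-contained.
We require every single depot, and also the whole set $V\cup D$, to be self-contained.

\smallskip

A solution opens a set $O\subseteq D$ and partitions the items held by $V\cup O$ into \emph{groups}, so that the type counts of every group form a pattern.
Its cost is $f(O)=\sum_{i\in O}f_i$ plus the sum of the diameters of the groups.
The items available at a site $x$ are counted by
\[
\nu_O(x)=\nu(x)+\sum_{i\in O\colon p(i)=x}\nu(i).
\]
In \S\ref{sec-augmented} the sites will hold clients, the depots will hold bins, and a pattern will be one bin with clients that fit into it.

\paragraph*{Constants.}
We put
\[
q=|\cA|,\qquad \Delta=s^T,\qquad P=q\Delta,\qquad L=(T\Delta)^T,\qquad
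\cG=\{g\in K^*\cap\Z^T: 1\le\|g\|_\infty\le\Delta\}.
\]
Since $q\le(s+1)^T$, each of $q,\Delta,P,L,|\cG|$ is at most $2^{O(T^2\log s)}$.
By Hadamard's inequality, all subdeterminants of $A$ have absolute value at most $\Delta$.
The intersection of $K^*$ with an orthant is a pointed cone, and by Cramer's rule each of its extreme rays contains a vector of $\cG$.
So $\cG$ generates $K^*$, and Farkas' lemma gives
\begin{equation}\label{eq-farkas}
K=\{b\in\R^T: g\cdot b\ge0\ \ \forall g\in\cG\}.
\end{equation}

\subsection{LP Relaxations and the Dual LPs}

Let $\Gamma$ be the graph on $V\cup D$ with an edge of length $c(x,x')$ between every two sites and an edge of length $f_i$ between each depot $i$ and $p(i)$.
We write $c_e$ for the length of an edge and $c(E)$ for the total length of an edge set.
Let $r(S)=0$ if $S$ is self-contained and $r(S)=1$ otherwise.
The cut relaxation minimizes $\sum_e c_ez_e$ over $z\ge0$ subject to $z(\delta(S))\ge r(S)$ for all $S$.
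Its dual is
\begin{equation}\label{lp-moat}
\boxed{\quad
\begin{aligned}
\text{Maximize}\quad&\sum_{S}r(S)\,y_S\\
&\sum_{S\colon e\in\delta(S)}y_S\le c_e&&\forall e\in E(\Gamma)\\
&y_S\ge0&&\forall S\subseteq V\cup D
\end{aligned}\quad}
\end{equation}
As in~\cite{KTL}, the capacities (here, the patterns) affect the dual objective but not the dual constraints.

\begin{lemma}\label{lem-weak}
Every feasible solution of LP(\ref{lp-moat}) has value at most $s\cdot\OPT(\Pi')$.
\end{lemma}

\begin{proof}
Take an optimal solution. Select the edges of its open depots and, for every group, a star on the locations of its items.
The total length is at most $s\cdot\OPT(\Pi')$.
If no selected edge leaves $S$, then the items held by $S$ consist of whole groups and the contents of closed depots, so $r(S)=0$.
The selected edges are therefore feasible for the cut relaxation, and weak duality applies.
\end{proof}

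The second program measures transportation within a set $W\subseteq V$ of sites, for a given set $O$ of open depots.
The vector $h(x)\in\R^{\cA}$ says how many copies of each pattern are formed at $x$, and $\psi(x,x')\in\R^T$ says how much of each type moves from $x$ to $x'$.
\begin{equation}\label{lp-flow}
\boxed{\quad
\begin{aligned}
\text{Minimize}\quad&\sum_{x,x'\in W}\ \sum_{t=1}^T c(x,x')\,\psi_t(x,x')\\
&\nu_O(x)+\psi^{\IN}(x)-\psi^{\OUT}(x)=A\,h(x)&&\forall x\in W\\
&\psi\ge0,\quad h\ge0
\end{aligned}\quad}
\end{equation}
It is feasible when $\sum_{x\in W}\nu_O(x)\in K$, and we then write $\val(W)$ for its optimum. Its dual is
\begin{equation}\label{lp-price}
\boxed{\quad
\begin{aligned}
\text{Maximize}\quad&-\sum_{x\in W}\pi(x)\cdot\nu_O(x)\\
&\|\pi(x)-\pi(x')\|_\infty\le c(x,x')&&\forall x,x'\in W\\
&\pi(x)\in K^*&&\forall x\in W
\end{aligned}\quad}
\end{equation}

\section{A Primal-Dual Schema for Pattern Partition}\label{sec-schema}

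This section proves the following theorem.

\begin{theorem}\label{thm-pattern}
Pattern partition has a deterministic $2^{O(T^2\log s)}$-approximation. Its running time is a fixed polynomial in the input size, multiplied by a function of $T$ and $s$.
\end{theorem}

\subsection{The Algorithm}

Algorithm {\sc Dual-Partition} has three phases, summarized in Figure~\ref{fig-code}.

\paragraph*{Phase 1: One flow per inequality.}
For $g\in\cG$, a \emph{$g$-flow} is a set $O_g\subseteq D$ together with an integral flow $\varphi_g\colon V\times V\to\Z_{\ge0}$ such that
\begin{equation}\label{eq-gflow}
g\cdot\nu_{O_g}(x)+\varphi_g^{\IN}(x)-\varphi_g^{\OUT}(x)\ \ge\ 0\qquad\forall x\in V.
\end{equation}
Its cost is $f(O_g)+\sum_{x,x'}c(x,x')\varphi_g(x,x')$.
We compute a $g$-flow for every $g\in\cG$ by Lemma~\ref{lem-gflow} below, and let $\Phi$ be their total cost.

Let $E_0$ consist of the edges of $\Gamma$ that carry flow in some $\varphi_g$ and the edges of the depots in $\bigcup_g O_g$.
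Since the flows are integral, $c(E_0)\le\Phi$.
The components of $(V\cup D,E_0)$ are called \emph{atoms}.

\paragraph*{Phase 2: Raising the dual.}
We maintain two partitions of $V\cup D$, one into \emph{moats} and a finer one into \emph{blocks}. Both start as the partition into atoms.
A moat is \emph{active} if it is not self-contained.
Each block is marked \emph{settled} or \emph{pending}, and initially the settled blocks are the self-contained atoms.
We keep the following invariant.
\begin{quote}
Every settled block is self-contained. An active moat contains exactly one pending block, and an inactive moat contains none.
\end{quote}

Start with $y=0$ and $F=\emptyset$, and repeat the following while an active moat exists.
Raise $y_S$ at the same rate for all active moats $S$ until the constraint of LP(\ref{lp-moat}) is tight for some edge $e$ leaving an active moat.
Add $e$ to $F$ and merge the two moats it joins into a moat $S$.
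Merge the one or two pending blocks of $S$ into a single pending block $B_0$.
If $S$ is not self-contained, $B_0$ stays pending. Otherwise we settle it by calling $\operatorname{Self-Containment}(S)$, described below.

\smallskip

With the atoms contracted, $F$ is a forest in which every moat is a subtree.
When the loop ends, let $F'\subseteq F$ consist of the edges that lie on a path of this forest between two atoms of the same final block.
Put $H=E_0\cup F'$.

\paragraph*{The Procedure $\operatorname{Self-Containment}(S)$.}
Let $B_1,\dots,B_m$ be the settled blocks of $S$.
For $1\le k\le m$, compute $N^k\in\Z_{\ge0}^{\cA}$ with $AN^k=\nu(B_k)$.
For every pattern $a$, select $P$ of the blocks $B_k$ with $N^k_a>0$, or all of them if there are fewer than $P$.
At most $qP$ blocks are selected in total.
Merge them with $B_0$ and mark the result settled.

\paragraph*{Phase 3: Forming the groups.}
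Open the set $O$ of depots whose edges belong to $H$.
For every component $Q$ of $(V\cup D,H)$ that contains a site, solve LP(\ref{lp-flow}) with $W=Q\cap V$ and round the solution by Lemma~\ref{lem-round}.

\subsection{Properties of {\sc Dual-Partition}}

We first show that every component of $H$ is self-contained. We then bound the length of $H$, and finally the diameters of the groups.

\paragraph*{Feasibility of the components.}
The first lemma is a form of the proximity theorem of Cook, Gerards, Schrijver, and Tardos~\cite{CGST}. Its proof is in the appendix.

\begin{lemma}\label{lem-prox}
If $Y\ge0$ and $AY\in M$, then there is an $N\in\Z_{\ge0}^{\cA}$ with $AN=AY$ and $\|N-Y\|_\infty\le P$.
\end{lemma}

Hence we can test whether $b\in M$, and find a witness, by solving $AY=b$, $Y\ge0$ and trying at most $(2P+1)^q$ integer vectors.

\begin{lemma}\label{lem-atom}
If $X$ is a union of atoms, then $\nu(X)\in K$.
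\end{lemma}

\begin{proof}
Fix $g\in\cG$ and sum~(\ref{eq-gflow}) over the sites of $X$.
No flow enters or leaves $X$, and a depot of $O_g$ lies in $X$ exactly when its site does.
Hence $g\cdot\nu(X\cap(V\cup O_g))\ge0$.
Every other depot $i\in X$ has $g\cdot\nu(i)\ge0$, because $\nu(i)\in M$.
So $g\cdot\nu(X)\ge0$ for all $g\in\cG$, and~(\ref{eq-farkas}) applies.
\end{proof}

The next lemma shows that the few blocks selected by $\operatorname{Self-Containment}$ are enough.
Proximity was used in a similar way in~\cite{SSS} to limit migration in online scheduling.

\begin{lemma}\label{lem-feasible}
Phase~2 maintains its invariant and ends after fewer than $|V\cup D|$ merges. Every component of $(V\cup D,H)$ is self-contained.
\end{lemma}

\begin{proof}
For the invariant, we need only check that the block created by $\operatorname{Self-Containment}(S)$ is self-contained.
By Lemma~\ref{lem-atom}, $\nu(B_0)=AY^0$ for some $Y^0\ge0$.
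Let $Y=Y^0+\sum_{k=1}^mN^k$. Then $AY=\nu(S)\in M$, and we take $N$ from Lemma~\ref{lem-prox}.
Let $\bar N$ be the sum of the vectors $N^k$ of the unselected blocks.

We claim that $N\ge\bar N$.
If $\bar N_a>0$, then at least $P$ selected blocks have $N_a^k\ge1$.
Hence $Y_a\ge\bar N_a+P$, which gives $N_a\ge\bar N_a$. If $\bar N_a=0$ there is nothing to prove.
So $N-\bar N$ is a nonnegative integer vector, and $A(N-\bar N)$ is the count vector of the new block.

The graph $\Gamma$ is connected and $V\cup D$ is self-contained, so some edge leaves every active moat. Each iteration therefore merges two moats.
At the end all blocks are settled, and each lies within one component of $H$ by the choice of $F'$.
Thus every component is a disjoint union of self-contained blocks.
\end{proof}

\paragraph*{The length of $H$.}
Finding a $g$-flow is a splittable facility location problem, in which $g\cdot\nu(x)$ is a capacity when positive and a demand when negative.
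This gives the following bound, proved in the appendix.

\begin{lemma}\label{lem-gflow}
For every $g\in\cG$, a $g$-flow of cost at most $6s\Delta\cdot\OPT(\Pi')$ can be computed in polynomial time.
\end{lemma}

For $F'$ we use the degree count of Goemans and Williamson~\cite{GW}.
Unlike in their setting, inactive moats can be leaves, and we have to bound their number.

\begin{lemma}\label{lem-forest}
We have $c(F')\le(2+qP)\sum_Sy_S\le(2+qP)\,s\cdot\OPT(\Pi')$.
\end{lemma}

\begin{proof}
The vector $y$ is feasible for LP(\ref{lp-moat}), and $y_S>0$ implies $r(S)=1$. So the second inequality follows from Lemma~\ref{lem-weak}.

All edges of $F'$ are tight, so $c(F')=\sum_Sy_S\,|F'\cap\delta(S)|$.
Consider a moment at which the dual is being raised, and let $k$ be the number of active moats.
It suffices to show that their degrees in $F'$ sum to at most $(2+qP)k$.

Contract the current moats, so that the edges of $F'$ between different moats form a forest.
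Let $X$ be an inactive moat of degree one in this forest.
Its edge lies on a path of $F'$ between two atoms of one final block.
This path crosses $\delta(X)$ exactly once, so exactly one of its ends is in $X$.
Hence some current block of $X$, which is settled, is later merged with another block.

A settled block is merged only when a call of $\operatorname{Self-Containment}$ selects it.
The number of active moats never increases, and it decreases in every iteration that makes such a call.
So at most $k$ calls remain, and each selects at most $qP$ blocks.
The number $k_1$ of inactive moats of degree one is therefore at most $qPk$.

Let $k_2$ be the number of inactive moats of degree at least two.
All degrees in the forest sum to at most $2(k+k_1+k_2)$, and the inactive moats account for at least $k_1+2k_2$.
This leaves at most $2k+k_1\le(2+qP)k$ for the active moats.
\end{proof}

\paragraph*{The cost incurred by the groups.}
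Each flow $\varphi_g$ repairs only one of the inequalities in~(\ref{eq-farkas}), while LP(\ref{lp-flow}) must repair all of them with the same movement of items.
We compare the two in the dual.
For this we need to write the vectors of $K^*$ as combinations of $\cG$ whose coefficients vary slowly.
The construction is the basis decomposition of parametric linear programming, due to Walkup and Wets~\cite{WW}.

Recall that a \emph{circuit} of a matrix is a nonzero kernel vector of minimal support.
Up to scaling there are finitely many circuits.
Every kernel vector $z$ is a sum of circuits whose nonzero entries have the same signs as the corresponding entries of $z$. We call this a \emph{conformal} sum.

\begin{lemma}\label{lem-lip}
There are functions $\lambda_g\colon K^*\to\R_{\ge0}$, one for each $g\in\cG$, such that for all $\pi,\pi'\in K^*$,
\[
\pi=\sum_{g\in\cG}\lambda_g(\pi)\,g\qquad\text{and}\qquad|\lambda_g(\pi)-\lambda_g(\pi')|\le L\,\|\pi-\pi'\|_\infty .
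\]
\end{lemma}

\begin{proof}
Let $G$ be the matrix with column set $\cG$. Choose a positive vector $w\in\R^{\cG}$ that is orthogonal to no circuit of $G$.
For $\pi\in K^*$, the program $\min\{w\cdot\lambda: G\lambda=\pi,\ \lambda\ge0\}$ is feasible and bounded.

Its optimum is unique.
Suppose that $\lambda\ne\lambda'$ are both optimal, and write $\lambda'-\lambda$ as a conformal sum of circuits $z^k$.
Each $\lambda+z^k$ is feasible, so $w\cdot z^k\ge0$, and the choice of $w$ gives $w\cdot z^k>0$.
Then $w\cdot\lambda'>w\cdot\lambda$, a contradiction.
We define $\lambda(\pi)$ to be the unique optimum.

Being unique, $\lambda(\pi)$ is a vertex, so its support $B\subseteq\cG$ is linearly independent.
The dual feasible region does not depend on $\pi$.
By complementary slackness, every nonnegative vector supported on $B$ is therefore optimal for its own right-hand side.
So on the cone generated by $B$, the map $\lambda$ returns the coordinates with respect to $B$.
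These coordinates are obtained by inverting a nonsingular $|B|\times|B|$ integer matrix with entries of absolute value at most $\Delta$.
By Cramer's rule, the required inequality holds on this cone with the constant $T!\,\Delta^{T-1}\le L$.

Finitely many such closed convex cones cover $K^*$.
The segment from $\pi$ to $\pi'$ thus splits into finitely many subsegments, each inside one of the cones. Adding their inequalities completes the proof.
\end{proof}

\begin{lemma}\label{lem-transport}
We have $\sum_Q\val(Q\cap V)\le L\cdot\Phi$, where $Q$ ranges over the components treated in Phase~3.
\end{lemma}

\begin{proof}
Fix $Q$ and let $W=Q\cap V$.
The depots of $Q$ are exactly the open depots located in $W$.
So $\sum_{x\in W}\nu_O(x)=\nu(Q)\in M$, and LP(\ref{lp-flow}) is feasible.
Let $\pi$ be optimal for LP(\ref{lp-price}), and abbreviate $\lambda_g(\pi(x))$ to $\lambda_g(x)$.

Since $O\supseteq O_g$ and $g\cdot\nu(i)\ge0$ for every depot $i$, Inequality~(\ref{eq-gflow}) gives
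\[
-g\cdot\nu_O(x)\ \le\ \varphi_g^{\IN}(x)-\varphi_g^{\OUT}(x).
\]
No flow of $\varphi_g$ enters or leaves $W$, because $E_0\subseteq H$. By strong duality and Lemma~\ref{lem-lip},
\begin{align*}
\val(W)\ =\ -\sum_{g\in\cG}\sum_{x\in W}\lambda_g(x)\;g\cdot\nu_O(x)
&\ \le\ \sum_{g\in\cG}\sum_{x\in W}\lambda_g(x)\big(\varphi_g^{\IN}(x)-\varphi_g^{\OUT}(x)\big)\\
&\ =\ \sum_{g\in\cG}\sum_{x,x'\in W}\varphi_g(x,x')\big(\lambda_g(x')-\lambda_g(x)\big)\\
&\ \le\ L\sum_{g\in\cG}\sum_{x,x'\in W}\varphi_g(x,x')\,c(x,x').
\end{align*}
Summing over the components proves the lemma.
\end{proof}

Only the rounding error has to travel along $H$, and this error is bounded by a constant on each step.

\begin{lemma}\label{lem-round}
Let $Q$ be a component treated in Phase~3, with edge set $H_Q$.
In polynomial time we can partition the items held by $Q$ into groups of total diameter at most $\val(Q\cap V)+2sqP\cdot c(H_Q)$.
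\end{lemma}

\begin{proof}
By shortcutting a traversal of a spanning tree of $H_Q$, order the sites of $Q$ as $x_1,\dots,x_m$ with $\sum_{k<m}c(x_k,x_{k+1})\le2c(H_Q)$.
Let $(h,\psi)$ be optimal for LP(\ref{lp-flow}), and put $Y^k=\sum_{l\le k}h(x_l)$ for $0\le k\le m$.
Then $AY^m=\nu(Q)$, which is in $M$ by Lemma~\ref{lem-feasible}.
Apply Lemma~\ref{lem-prox} to $Y^m$ to obtain $N$, and define, coordinate by coordinate,
\[
Z^k=\min\{\lfloor Y^k\rfloor,N\}\quad\text{for }0\le k<m,\qquad Z^m=N.
\]
This sequence starts at $0$ and is nondecreasing, so each $\hat h(x_k):=Z^k-Z^{k-1}$ is a nonnegative integer vector.
For $k<m$ we have $0\le Y^k_a-Z^k_a\le P$, because the difference is either less than $1$ or equal to $Y_a^k-N_a\le Y_a^m-N_a$.

Let $\xi^k=A(Y^k-Z^k)$. Then $\xi^0=\xi^m=0$ and $\|\xi^k\|_1\le sqP$.
For $1\le k<m$ and every type $t$, add to $\psi$ a flow of $\xi_t^k$ units from $x_k$ to $x_{k+1}$, where a negative amount travels in the opposite direction.
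The amount that ends up at $x_k$ becomes
\[
Ah(x_k)+\xi^{k-1}-\xi^k=A\hat h(x_k),
\]
and the cost grows by at most $2sqP\cdot c(H_Q)$.

With $h$ fixed to $\hat h$, LP(\ref{lp-flow}) separates into $T$ minimum-cost flow problems with integer supplies and demands.
By flow integrality and the triangle inequality, we can move whole items so that exactly $A\hat h(x)$ end up at each site $x$, with total distance at most the claimed bound.
At $x$ we form $\hat h_a(x)$ groups of each pattern $a$.
The diameter of a group, measured at the original locations, is at most the total distance moved by its items.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-pattern}]
The components treated in Phase~3 partition $V\cup O$, so the output is a solution.
Since $f(O)\le c(H)$, Lemmas~\ref{lem-transport} and~\ref{lem-round} bound its cost by
\[
L\Phi+(1+2sqP)\,c(H)\ \le\ L\Phi+(1+2sqP)\big(\Phi+c(F')\big).
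\]
Lemma~\ref{lem-gflow} gives $\Phi\le6s\Delta|\cG|\cdot\OPT(\Pi')$, and Lemma~\ref{lem-forest} bounds $c(F')$.
The total is $2^{O(T^2\log s)}\cdot\OPT(\Pi')$.
The algorithm makes $|\cG|$ calls to Lemma~\ref{lem-gflow}, and otherwise solves polynomially many linear programs and membership tests for $M$.
The functions $\lambda_g$ are used only in the analysis.
\end{proof}

\paragraph*{A consequence for fair clustering.}
In fair $k$-median every point has one of $T$ colors, and the color counts of every cluster must lie in a given rational polyhedral cone in $\R^T_{\ge0}$.
Upper and lower bounds on the share of each color are a typical example.
For such bounds and fixed $T$, an $O(\log k)$-approximation without violation is known~\cite{DMV}.
If the bounds are fixed as well, Theorem~\ref{thm-pattern} and the fairlet reduction of Chierichetti et al.~\cite{CKLV} give a constant.

\begin{proposition}
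For every fixed cone, fair $k$-median has a polynomial-time constant-factor approximation that satisfies the fairness constraints exactly.
\end{proposition}

\begin{proof}
By Gordan's lemma, the integer points of the cone are generated by a finite set $\cA$. Take the points as items, with no depots.
An optimal fair clustering, of cost $C^*$, splits into groups of total diameter at most $C^*$.
So Theorem~\ref{thm-pattern} finds groups of total diameter $O(C^*)$.
Compute a set $Z$ of at most $k$ centers with $\sum_xc(x,Z)=O(C^*)$ by a constant-factor algorithm for ordinary $k$-median~\cite{Arya}.
Send every group $X$ to the center closest to $X$.
The resulting clusters are fair. A point $x\in X$ pays at most $\diam(X)+c(x,Z)$, and $|X|\le s$.
\end{proof}

\section{Augmented $(1+\eps,\gamma(\eps))$-Assignment}\label{sec-augmented}

We now prove Theorem~\ref{thm-main}. Let $\Pi$ be a feasible instance that satisfies the no-bottleneck assumption.
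We may take $\eps$ to be rational, and we put $\eta=\eps/8$.
By scaling demands and capacities, and scaling the metric inversely, we may assume that $\max_jd_j=1$.
Capacity beyond $|\cC|$ is then never used, so we may also assume that $1\le u_i\le|\cC|$.
A client is \emph{large} if $d_j>\eta$ and \emph{small} otherwise.

\smallskip

We turn the large clients into an instance $\Pi'$ of pattern partition with augmented capacities, using the rounding into types that is familiar from scheduling~\cite{HS}.
The sites are the points of $\cF\cup\cC$.
\begin{itemize}
\item A large client $j$ becomes an item held by its site. Its type is its rounded demand $\bar d_j$, the largest integer power of $1+\eta$ that is at most $d_j$.
\item A facility $i$ becomes a depot at its site, with opening cost $f_i$. The depot holds $m_i=\max\{1,\lfloor\eta u_i\rfloor\}$ items called \emph{bins}. Their type is their size $\kappa_i$, the smallest integer power of $1+\eta$ that is at least $(1+\eta)u_i/m_i$. Bin types are distinct from client types.
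\item A pattern consists of one bin and any number of clients, possibly none, whose rounded demands sum to at most the size of the bin.
\end{itemize}
A single bin is a pattern, so every depot is self-contained.
We have $1\le u_i/m_i<2/\eta$, and $u_i/m_i\ge1/\eta$ whenever $m_i\ge2$.
Hence $1\le\kappa_i\le3/\eta$, while $\eta/2\le\bar d_j\le1$. It follows that
\[
T=O\big(\eta^{-1}\log(1/\eta)\big)\qquad\text{and}\qquad s=O(\eta^{-2}).
\]

The next lemma lets us charge the dual solution and the flows, which are computed for the augmented instance $\Pi'$, to the optimum of the original instance $\Pi$.

\begin{lemma}\label{lem-transfer}
The instance $\Pi'$ has a solution, and $\OPT(\Pi')\le\OPT(\Pi)/\eta$.
\end{lemma}

\begin{proof}
Open the depots of the facilities used by an optimal assignment for $\Pi$.
Place the large clients of facility $i$ into its bins one at a time, always choosing a least loaded bin.
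If $m_i=1$, the bin receives at most $u_i\le\kappa_i$.
Otherwise each bin receives at most $u_i/m_i+1\le(1+\eta)u_i/m_i\le\kappa_i$.
So every bin forms a group with its clients.
The diameter of this group is at most $\sum_jc(j,i)\le\eta^{-1}\sum_jd_j\,c(j,i)$, where $j$ ranges over the clients in the bin.
\end{proof}

In particular, $V\cup D$ is self-contained, as Theorem~\ref{thm-pattern} requires.

\begin{lemma}\label{lem-large}
In polynomial time we can compute an assignment $\sigma_1$ of the large clients whose loads satisfy $\ell_i\le(1+\eta)^3u_i$ and whose cost is at most $2^{O(\eps^{-2}\log^3(1/\eps))}\cdot\OPT(\Pi)$.
\end{lemma}

\begin{proof}
Run {\sc Dual-Partition} on $\Pi'$ and assign every large client to the facility that holds the bin of its group.
Then $\ell_i\le(1+\eta)m_i\kappa_i\le(1+\eta)^3u_i$.
A group has fewer than $s$ clients, each of demand at most $1$, so its service cost is at most $s$ times its diameter.
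By Theorem~\ref{thm-pattern} and Lemma~\ref{lem-transfer},
\[
\cost(\sigma_1)\le(s/\eta)\cdot2^{O(T^2\log s)}\cdot\OPT(\Pi).\qedhere
\]
\end{proof}

Following Behsaz, Salavatipour, and Svitkina~\cite{BSS}, we place the small clients into the capacity that remains.
Let $\Pi_2$ be the splittable instance with the small clients, the original opening costs, and capacities $\max\{0,u_i-\ell_i\}$.
The appendix proves the following lemma for non-uniform capacities.

\begin{lemma}\label{lem-small}
The instance $\Pi_2$ has a solution of cost at most $\OPT(\Pi)+\cost(\sigma_1)$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
Solve $\Pi_2$ by Proposition~\ref{prop-split}, round the solution by Proposition~\ref{prop-gap}, and combine the result with $\sigma_1$.
A small client has demand at most $\eta\le\eta u_i$, so the load of facility $i$ is at most
\[
\max\{\ell_i,u_i\}+\eta u_i\ \le\ \big((1+\eta)^3+\eta\big)u_i\ \le\ (1+\eps)u_i.
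\]
By Lemma~\ref{lem-small} the cost is at most $7\cost(\sigma_1)+6\OPT(\Pi)$, and Lemma~\ref{lem-large} gives the stated ratio.
\end{proof}

\section{A Lower Bound on the Cost Ratio}\label{sec-hard}

We prove Theorem~\ref{thm-hard} by a reduction from three-dimensional matching.
An instance consists of disjoint sets $X_1,X_2,X_3$ of $k$ elements each and $m$ triples from $X_1\times X_2\times X_3$.
Petrank~\cite{Pet} showed that there are constants $B\ge3$ and $\zeta>0$ with the following property.
Among instances in which every element lies in at most $B$ triples, it is NP-hard to distinguish those with $k$ disjoint triples from those with at most $(1-\zeta)k$ disjoint triples.
We may assume that every element lies in some triple. Note that $m\le Bk$.

\smallskip

We use the encoding of Garey and Johnson~\cite{GJ} for {\sc 4-Partition}, with one change.
They give every element its own number, which requires a precision that grows with the instance.
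We reuse numbers for elements that are far apart, so constant precision suffices and the metric penalizes any confusion between them.

\paragraph*{The instance.}
Fix an integer $R\ge2$.
The points are the elements and the triples, and $c$ is their distance in the incidence graph, truncated at $R$.
Fewer than $J:=B^R$ points lie within distance $R-1$ of any point.
So a greedy coloring $\chi$ of the elements with colors $1,\dots,J$ ensures that distinct elements of the same color are at distance $R$.

Let $b=4J+1$. For a vector $z=(z_0,\dots,z_6)$ of digits, put $\langle z\rangle=b^7+\sum_{l=0}^6z_lb^l$.
Let $\mathbf{e}_1,\mathbf{e}_2,\mathbf{e}_3$ be the unit vectors of $\Z^3$.
\begin{itemize}
\item At an element $w\in X_r$ we place one client for every triple that contains $w$. One of these clients is \emph{primary} and the others are \emph{spare}. Each has demand $\langle\mathbf{e}_r,\ \chi(w)\mathbf{e}_r,\ \theta\rangle$. Here $\theta=1$ for a primary client with $r\in\{1,2\}$, $\theta=2$ for a spare client with $r=3$, and $\theta=0$ otherwise.
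\item At a triple $(w_1,w_2,w_3)$ we place one client of demand
\[\langle0,0,0,\ J-\chi(w_1),\ J-\chi(w_2),\ J-\chi(w_3),\ 0\rangle.\]
\item At every triple we also place a facility with opening cost $0$ and capacity
\[U=3b^7+\langle1,1,1,J,J,J,2\rangle.\]
\end{itemize}
Since $U<5b^7$, every demand exceeds $U/5$.
There are $4m$ clients. Their digit vectors sum to $m\cdot(1,1,1,J,J,J,2)$, where the last coordinate is $2k+2(m-k)$.
The total demand is therefore $mU$.

\begin{lemma}\label{lem-gap}
If there are $k$ disjoint triples, then some feasible assignment costs at most $BkU$.
If there are at most $(1-\zeta)k$ disjoint triples, then every assignment with all loads below $U+1$ costs at least $\zeta k(R-1)U/5$.
\end{lemma}

\begin{proof}
Suppose that $k$ disjoint triples are given.
The facility at a triple serves the client of that triple and one client at each of its three elements. It takes primary clients if the triple is one of the given ones, and spare clients otherwise.
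Every load is $U$ and every client travels distance at most $1$, so the cost is at most $mU\le BkU$.

\smallskip

For the second statement, take an assignment with all loads below $U+1$.
The loads are integers that sum to $mU$, so all of them equal $U$.
No facility can serve five clients, so each serves exactly four.
All digits are at most $J$, so adding four demands produces no carries.

By the first three digits, a facility serves exactly one client at an element $w_r'\in X_r$ for each $r$. Its fourth client therefore belongs to a triple $\tau=(w_1,w_2,w_3)$.
By the next three digits, $\chi(w'_r)=\chi(w_r)$ for each $r$.
By the last digit, the three element clients are all primary or all spare.

Exactly $k$ facilities serve primary clients.
Call such a facility \emph{faithful} if $w'_r=w_r$ for all $r$.
Every element has only one primary client, so the triples $\tau$ of the faithful facilities are disjoint.
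Hence at least $\zeta k$ facilities have $w'_r\ne w_r$ for some $r$.
For each of them,
\[c(\tau,w_r')\ge c(w_r,w_r')-c(w_r,\tau)=R-1.\]
Wherever the facility is located, its clients at $\tau$ and $w'_r$ together pay at least $(R-1)U/5$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-hard}]
Let $R=\lfloor\frac17\log_B(5^{-8}/\eps)\rfloor$, which is at least $2$ for small $\eps$.
Then $U<5^8B^{7R}\le1/\eps$, so $(1+\eps)U<U+1$.
Suppose that a polynomial-time algorithm computes augmented $(1+\eps,\gamma)$-assignments with $\gamma<\zeta(R-1)/(5B)$.
Run it for its time bound on the instance above. Accept if it returns an assignment with loads at most $(1+\eps)U$ and cost at most $\gamma BkU$.
By Lemma~\ref{lem-gap}, this distinguishes the two cases of the matching problem.
Since $R-1=\Omega(\log(1/\eps))$, the theorem follows.
\end{proof}

\section{Conclusion}\label{sec-conclusion}

With capacity factor $1+\eps$, the best cost ratio for UFL-HC under the no-bottleneck assumption is independent of the size of the instance and, unless $\mathrm{P}=\mathrm{NP}$, unbounded as $\eps\to0$.
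We have not determined its rate of growth.
Our upper bound is exponential in a power of $1/\eps$ and our lower bound is logarithmic.
A polynomial upper bound would have to avoid both the coefficients of $\cG$ and the proximity bound of Lemma~\ref{lem-prox}.

\smallskip

A second question concerns non-uniform capacities without the no-bottleneck assumption.
There a client can be large for one facility and small for another across arbitrarily many scales. The number of types is then unbounded, and Theorem~\ref{thm-pattern} gives no constant ratio.

\begin{thebibliography}{99}

\bibitem{Arya} V.~Arya, N.~Garg, R.~Khandekar, A.~Meyerson, K.~Munagala, and V.~Pandit. Local search heuristics for $k$-median and facility location problems. \emph{SIAM J. Comput.}, 33(3), 2004.

\bibitem{BGG} M.~Bansal, N.~Garg, and N.~Gupta. A 5-approximation for capacitated facility location. In \emph{ESA}, 2012.

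\bibitem{BH} M.~Bateni and M.~Hajiaghayi. Assignment problem in content distribution networks: unsplittable hard-capacitated facility location. In \emph{SODA}, pages 805--814, 2009.

\bibitem{BSS} B.~Behsaz, M.~R. Salavatipour, and Z.~Svitkina. New approximation algorithms for the unsplittable capacitated facility location problem. \emph{Algorithmica}, 75(1), 2016.

\bibitem{CKLV} F.~Chierichetti, R.~Kumar, S.~Lattanzi, and S.~Vassilvitskii. Fair clustering through fairlets. In \emph{NIPS}, 2017.

\bibitem{CGST} W.~Cook, A.~M.~H. Gerards, A.~Schrijver, and \'E.~Tardos. Sensitivity theorems in integer linear programming. \emph{Math. Program.}, 34, 1986.

\bibitem{DaiLi} H.~Dai and S.~Li. Simpler algorithms for capacitated $k$-median with $(1+\epsilon)$-violations using new inequalities. arXiv:2610.23348, 2026.

\bibitem{DMV} Z.~Dai, Y.~Makarychev, and A.~Vakilian. Fair representation clustering with several protected classes. In \emph{FAccT}, 2022.

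\bibitem{DL} G.~Demirci and S.~Li. Constant approximation for capacitated $k$-median with $(1+\epsilon)$-capacity violation. In \emph{ICALP}, 2016.

\bibitem{GJ} M.~R. Garey and D.~S. Johnson. \emph{Computers and Intractability}. Freeman, 1979.

\bibitem{GW} M.~X. Goemans and D.~P. Williamson. A general approximation technique for constrained forest problems. \emph{SIAM J. Comput.}, 24(2), 1995.

\bibitem{HS} D.~S. Hochbaum and D.~B. Shmoys. Using dual approximation algorithms for scheduling problems: theoretical and practical results. \emph{J. ACM}, 34(1), 1987.

\bibitem{KTL} M.-J. Kao, H.-L. Tu, and D.~T. Lee. $O(f)$ bi-approximation for capacitated covering with hard capacities. arXiv:1609.02640, 2016.

\bibitem{Pet} E.~Petrank. The hardness of approximation: gap location. \emph{Comput. Complexity}, 4, 1994.

\bibitem{SSS} P.~Sanders, N.~Sivadasan, and M.~Skutella. Online scheduling with bounded migration. \emph{Math. Oper. Res.}, 34(2), 2009.

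\bibitem{ST} D.~B. Shmoys and \'E.~Tardos. An approximation algorithm for the generalized assignment problem. \emph{Math. Program.}, 62, 1993.

\bibitem{STA} D.~B. Shmoys, \'E.~Tardos, and K.~Aardal. Approximation algorithms for facility location problems. In \emph{STOC}, 1997.

\bibitem{WW} D.~W. Walkup and R.~J.-B. Wets. Lifting projections of convex polyhedra. \emph{Pacific J. Math.}, 28(2), 1969.

\bibitem{ZCY} J.~Zhang, B.~Chen, and Y.~Ye. A multiexchange local search algorithm for the capacitated facility location problem. \emph{Math. Oper. Res.}, 30(2), 2005.

\bibitem{ZX1} J.~Zhao and M.~Xiao. A local-to-global approximation framework for covering disjointness-compliable set families. arXiv:2611.29237, 2026.

\bibitem{ZX2} J.~Zhao and M.~Xiao. A constant-factor approximation for capacitated-cable facility location with hard facility capacities. arXiv:2611.40341, 2026.

\end{thebibliography}

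\newpage
\appendix

\begin{figure}[ht]
\rule{\linewidth}{0.2mm}
{\sc Procedure Dual-Partition}
\begin{algorithmic}[1]
\STATE Compute a $g$-flow for every $g\in\cG$, and from these the edge set $E_0$ and the atoms.
\STATE Make every atom a moat and a block. Mark it settled if it is self-contained, else pending.
\STATE $y\leftarrow0$, $F\leftarrow\emptyset$.
\WHILE{some moat is active}
\STATE Raise $y$ on all active moats until an edge $e$ leaving one of them is tight.
\STATE Add $e$ to $F$, merge its two moats into $S$, and merge the pending blocks of $S$.
\IF{$\nu(S)\in M$}
\STATE Settle the pending block by $\operatorname{Self-Containment}(S)$.
\ENDIF
\ENDWHILE
\STATE $F'\leftarrow$ the edges of $F$ on paths between atoms of the same block, and $H\leftarrow E_0\cup F'$.
\STATE Open the depots whose edges are in $H$.
\STATE Solve and round LP(\ref{lp-flow}) on every component of $H$ that contains a site.
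\end{algorithmic}
\rule{\linewidth}{0.2mm}
\caption{The algorithm for pattern partition.}
\label{fig-code}
\end{figure}

\section{A Primal-Dual Schema for Pattern Partition}

\noindent{\bf Lemma~\ref{lem-prox}.}
\emph{If $Y\ge0$ and $AY\in M$, then there is an $N\in\Z_{\ge0}^{\cA}$ with $AN=AY$ and $\|N-Y\|_\infty\le P$.}

\begin{proof}
Choose $N'\in\Z_{\ge0}^{\cA}$ with $AN'=AY$.
Write $Y-N'=\sum_k\mu_kz^k$ as a conformal sum of circuits of $A$ with $\mu_k>0$.
By Carath\'eodory's theorem, at most $q$ terms are needed.
By Cramer's rule, we can scale each $z^k$ to be integral with $\|z^k\|_\infty\le\Delta$.

Put $N=N'+\sum_k\lfloor\mu_k\rfloor z^k$.
This vector is integral and satisfies $AN=AY$.
Because the sum is conformal, each coordinate of $N$ lies between the corresponding coordinates of $N'$ and $Y$, so $N\ge0$.
Finally, $\|Y-N\|_\infty\le\sum_k\|z^k\|_\infty\le q\Delta=P$.
\end{proof}

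\medskip

\noindent{\bf Lemma~\ref{lem-gflow}.}
\emph{For every $g\in\cG$, a $g$-flow of cost at most $6s\Delta\cdot\OPT(\Pi')$ can be computed in polynomial time.}

\begin{proof}
Define a splittable facility location instance as follows.
A site $x$ with $g\cdot\nu(x)<0$ is a client with demand $-g\cdot\nu(x)$.
A site with $g\cdot\nu(x)>0$ is a facility with that capacity and opening cost zero.
A depot $i$ is a facility at $p(i)$ with capacity $g\cdot\nu(i)\ge0$ and opening cost $f_i$.

Demands and capacities are integers, so once the open facilities are fixed we can compute an optimal assignment that is integral.
Let $O_g$ be the open depots, and let $\varphi_g$ ship the assigned amounts from the facilities to the clients.
This is a $g$-flow of the same cost.
By Proposition~\ref{prop-split}, it remains to show that the instance has a solution of cost at most $s\Delta\cdot\OPT(\Pi')$.

\smallskip

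Take an optimal solution of $\Pi'$, with open depots $O^*$, and give every item of type $t$ the charge $g_t$.
A group with pattern $a$ has total charge $g\cdot a\ge0$.
So its positive items can cancel all its negative charge by shipping at most $s\Delta$ units, each over a distance at most the diameter of the group.
Adding these shipments over all groups gives a $g$-flow with depot set $O^*$ and cost at most $s\Delta\cdot\OPT(\Pi')$.

Open $O^*$ and all the facilities that come from sites.
Inequality~(\ref{eq-gflow}) says that at every site, the open capacity plus the net inflow is at least the demand.
Decompose the flow into paths from open capacity to demand, discard cycles and surplus, and shortcut each path by the triangle inequality.
The result is a splittable solution of no greater cost.
\end{proof}

\section{Augmented $(1+\eps,\gamma(\eps))$-Assignment}

\noindent{\bf Lemma~\ref{lem-small}.}
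\emph{The instance $\Pi_2$ has a solution of cost at most $\OPT(\Pi)+\cost(\sigma_1)$.}

\begin{proof}
Let $\sigma^*$ be optimal for $\Pi$.
Let $\ell_i^*$ and $t_i^*$ be the loads it places on facility $i$ from large and from small clients, so that $\ell_i^*+t_i^*\le u_i$.

For every large client $j$, send $d_j$ units of flow from $\sigma_1(j)$ to $\sigma^*(j)$.
By the triangle inequality, this flow costs at most the service cost of the large clients under $\sigma_1$ plus their service cost under $\sigma^*$.
Its net outflow at $i$ is $\ell_i-\ell_i^*$.
After discarding cycles, it decomposes into paths that start at facilities with $\ell_i>\ell_i^*$ and end at facilities with $\ell_i<\ell_i^*$.

Assign the small clients as in $\sigma^*$.
Then, from every facility with $\ell_i>\ell_i^*$, move $\min\{t_i^*,\ell_i-\ell_i^*\}$ units of small demand along its paths.
A facility with $\ell_i\ge\ell_i^*$ is left with small load
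\[\max\{0,\ t_i^*+\ell_i^*-\ell_i\}\ \le\ \max\{0,\ u_i-\ell_i\}.\]
A facility with $\ell_i<\ell_i^*$ ends with small load at most $t_i^*+\ell_i^*-\ell_i\le u_i-\ell_i$, and it is open in $\sigma^*$ because $\ell_i^*>0$.

So the solution is feasible for $\Pi_2$ and uses only facilities that $\sigma^*$ opens.
Its service cost is at most that of the small clients under $\sigma^*$ plus the cost of the flow.
The total is at most $\OPT(\Pi)+\cost(\sigma_1)$.
\end{proof}

\end{document}
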